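# Tilting Graphs of Hereditary Categories over Arbitrary Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the connected components of the cluster-tilting graph of every connected hereditary category with a tilting object, over any field. Over an algebraically closed field this graph is connected, by the theorem of Fu and Geng that settled a conjecture of Happel and Unger. We show that connectedness fails over every other field. For a projective line weighted at closed points, the number of components is the product of the weights of the points of degree at least four. The same formula holds for all noncommutative exceptional curves.

*2020 Mathematics Subject Classification:* 16G20; 16E35; 14H60; 13F60

## 1 Introduction

### 1.1 The Happel–Unger conjecture over an arbitrary field

Let $k$ be a field and let $\mathcal H$ be a connected hereditary abelian $k$-category with finite-dimensional Hom and Ext spaces and with a tilting object. The *tilting graph* $\mathcal K(\mathcal H)$ has the basic tilting objects as vertices. Two of them are adjacent if they differ in exactly one indecomposable summand. The *cluster-tilting graph* is defined in the same way in the cluster category of $\mathcal H$.

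By Happel and Reiten [10], $\mathcal H$ is derived equivalent either to the module category of a hereditary algebra or to the category $\operatorname{coh}\mathbb X$ of coherent sheaves on an *exceptional curve*. In the first case the cluster-tilting graph is connected over every field [13]. In the second case it is the graph $\mathcal K(\mathbb X)=\mathcal K(\operatorname{coh}\mathbb X)$. Happel and Unger [12] conjectured that $\mathcal K(\mathbb X)$ is connected when $k$ is algebraically closed, and Fu and Geng [5] proved this. To our knowledge, the case of curves over other fields has remained open. We settle it here.

Each point $x$ of $\mathbb X$ has a weight $p_x\geq1$, equal to $1$ for almost all $x$. It also has a *degree* $d_x\geq 1$, defined in Section 2.2. If $\mathbb X$ is $\mathbb P^1_k$ weighted at finitely many closed points, then $d_x=[k(x):k]$.

**Theorem 1.1** (cf. Theorem 5.1). *For every exceptional curve $\mathbb X$ there is an explicit bijection*
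$$\pi_0\big(\mathcal K(\mathbb X)\big)\ \xrightarrow{\ \sim\ }\ \prod_{x\,:\,d_x\geq4}\mathbb Z/p_x\mathbb Z .$$
*In particular, $\mathcal K(\mathbb X)$ is connected if and only if every point of weight at least $2$ has degree at most $3$.*

Together with [10, 13], this gives the components of the cluster-tilting graph of every $\mathcal H$ as above (Corollary 5.2). It also shows that the hypothesis on the field in [5] cannot be weakened at all.

**Theorem 1.2** (cf. Theorem 5.3). *If $k$ is not algebraically closed, then every positive integer is the number of components of the tilting graph of some exceptional curve over $k$.*

### 1.2 Technical framework: Compatible exceptional bundles

Let $\Gamma(\mathbb X)$ be the graph whose vertices are the isomorphism classes of exceptional vector bundles, with $E$ and $F$ adjacent when $E\oplus F$ has no self-extensions. We first replace the tilting graph by this graph.

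**Theorem 1.3** (cf. Theorem 3.4). *Sending a tilting sheaf to any of its indecomposable bundle summands induces a bijection $\pi_0(\mathcal K(\mathbb X))\to\pi_0(\Gamma(\mathbb X))$.*

### 1.3 Separating and joining components

A bundle of rank $r$ has $p_x$ multiplicities at $x$, and they add up to $r$. If the bundle is rigid and $d_x\geq4$, the Euler form forces one multiplicity to exceed $r/2$. The position of this majority is constant on each component of $\Gamma(\mathbb X)$. These positions define the map in Theorem 1.1.

To see that there are no further invariants, we prove the following statement by a descent on the rank.

**Theorem 1.4** (cf. Theorem 4.2). *Every component of $\Gamma(\mathbb X)$ contains a line bundle.*

The position of a line bundle at a point of degree $1$, $2$ or $3$ can then be changed inside a subcategory of Dynkin type $A_2$, $B_2$ or $G_2$, respectively.

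### 1.4 Background in tilting theory

Over an algebraically closed field, connectedness was proved for hereditary algebras in [2], for tubular weighted projective lines in [1], and in general in [5]. Our proof does not use the results of [1, 5], and it recovers their connectedness statements as the case where all $d_x$ equal $1$.

Two related transitivity theorems hold over all fields. One is Hubery's theorem for hereditary algebras [13], which we use. The other is the transitivity of the braid group action on complete exceptional sequences over an exceptional curve, due to Kussin and Meltzer [17]. Thus the obstruction found here cannot be seen by mutating exceptional sequences. Exchange graphs with two components are familiar from once-punctured closed surfaces [4], where the invariant is the tagging at the puncture.

Section 3 adapts known methods: perpendicular categories of exceptional bundles [7, 14, 17] and reduction at a rigid object [15]. We include proofs because we need a precise form of these results over an arbitrary field. The descent in Section 4 is in the spirit of Schofield's induction [22].

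## 2 Multiplicities of bundles on an exceptional curve

### 2.1 Exceptional curves

An *exceptional curve* $\mathbb X$ is given by a category $\mathcal H=\operatorname{coh}\mathbb X$ as in Section 1.1 which is noetherian and has no nonzero projective objects. Its objects are called sheaves. Sheaves of finite length are called *torsion*, and sheaves without simple subsheaves are called *bundles*.

A sheaf $X$ is *rigid* if $\operatorname{Ext}^1(X,X)=0$, and *exceptional* if it is also indecomposable. We write $D=\operatorname{Hom}_k(-,k)$ and
$$X^\perp=\{Z\in\mathcal H\mid \operatorname{Hom}(X,Z)=0=\operatorname{Ext}^1(X,Z)\}.$$
This is an exact abelian subcategory closed under extensions.

We use the following standard facts; see [19], [20] and [16, Chapter 0], and also [3, 7].

**(H1)** There is an autoequivalence $\tau$ with $\operatorname{Ext}^1(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$.

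**(H2)** Every sheaf is the direct sum of a bundle and a torsion sheaf. There is an additive, $\tau$-invariant rank function $\operatorname{rk}\geq0$, vanishing exactly on torsion sheaves. Every bundle is filtered by line bundles, that is, bundles of rank one. The classes of rank zero in $K_0(\mathcal H)$ are generated by the classes of simple sheaves.

**(H3)** The torsion sheaves form a coproduct of mutually orthogonal tubes, indexed by the points $x$ of $\mathbb X$. The simple sheaves at $x$ form one $\tau$-orbit, of finite size $p_x$. A line bundle has nonzero maps to exactly one of them. A rigid sheaf in this tube has at most $p_x-1$ non-isomorphic indecomposable summands.

**(H4)** The group $K_0(\mathcal H)$ is free of rank $n=2+\sum_x(p_x-1)$. A rigid sheaf is tilting if and only if it has $n$ non-isomorphic indecomposable summands.

**(H5)** If $S$ is simple at a point of weight at least $2$, then $S^\perp$ is the category of sheaves on an exceptional curve whose Grothendieck group has rank $n-1$. The inclusion $S^\perp\subset\mathcal H$ preserves rank.

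**(H6)** The curves with $n=2$ are those attached to tame bimodules. For such a curve the indecomposable bundles can be listed as $(E_j)_{j\in\mathbb Z}$, with every $E_j\oplus E_{j+1}$ rigid.

By (H3) and (H4), every tilting sheaf has at least two non-isomorphic indecomposable bundle summands. By (H1), $\operatorname{Ext}^1(E,T)=0$ whenever $E$ is a bundle and $T$ is torsion. Hence $\operatorname{Hom}(E,-)$ is exact on torsion sheaves.

Since $\mathcal H$ is hereditary, $\operatorname{Ext}^1$ is right exact in both variables. We also need the following lemma of Happel and Ringel, whose proof works in any hereditary abelian category.

**Lemma 2.1** ([11, Lemma 4.1]). *Let $X,Y$ be indecomposable with $\operatorname{Ext}^1(Y,X)=0$. Then every nonzero map $X\to Y$ is injective or surjective. In particular, the endomorphism ring of an exceptional sheaf is a division algebra.*

### 2.2 The Euler form in terms of multiplicities

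Put $\langle X,Y\rangle=\dim_k\operatorname{Hom}(X,Y)-\dim_k\operatorname{Ext}^1(X,Y)$. Fix a line bundle $L_0$. For each point $x$, let $S_{x,0}$ be the simple sheaf at $x$ with $\operatorname{Hom}(L_0,S_{x,0})\neq0$. Put $S_{x,i}=\tau^{-i}S_{x,0}$ for $i\in\mathbb Z/p_x\mathbb Z$, and set
$$\kappa=\langle L_0,L_0\rangle,\qquad c_x=\dim_k\operatorname{Hom}(L_0,S_{x,0}),\qquad s_x=\dim_k\operatorname{End}(S_{x,0}).$$

**Definition 2.2.** The *multiplicities* of a bundle $E$ at $x$ are
$$m_{x,i}(E)=\frac1{c_x}\langle E,S_{x,i}\rangle=\frac1{c_x}\dim_k\operatorname{Hom}(E,S_{x,i})\ \geq0 .$$

The next lemma is a form of the Riemann–Roch formula.

**Lemma 2.3.** *Let $E$ be a bundle of rank $r$. Then $\sum_i m_{x,i}(E)=r$ for every $x$, and*
$$\langle E,E\rangle=\kappa r^2-\sum_x\frac{c_x^2}{2s_x}\Big(r^2-\sum_i m_{x,i}(E)^2\Big).\tag{2.1}$$
*Every term of the sum over $x$ is nonnegative.*

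*Proof.* By (H2) we can write $[E]=r[L_0]+\sum_xT_x$, a finite sum with $T_x=\sum_it_{x,i}[S_{x,i}]$. Classes at different points are orthogonal. Fix $x$ and drop it from the notation. By (H1),
$$\langle S_i,S_j\rangle=s(\delta_{i,j}-\delta_{i-1,j}),\qquad \langle L_0,S_j\rangle=c\,\delta_{j,0},\qquad \langle S_j,L_0\rangle=-c\,\delta_{j,1}.$$
Put $u_j=t_j-t_{j+1}$. Then $c\,m_j=rc\,\delta_{j,0}+su_j$. Since $\sum_ju_j=0$, we get $\sum_jm_j=r$.

The contribution of $x$ to $\langle E,E\rangle-\kappa r^2$ is
$$r\langle L_0,T\rangle+r\langle T,L_0\rangle+\langle T,T\rangle
=rc\,u_0+\frac s2\sum_ju_j^2
=\frac{c^2}{2s}\Big(\sum_jm_j^2-r^2\Big).$$
This proves (2.1). Finally, $\sum_j m_j^2\leq r^2$ because the $m_j$ are nonnegative with sum $r$. ∎

By (H3), a line bundle $L$ has exactly one nonzero multiplicity at $x$, and it equals $1$. We denote its index by $t_x(L)\in\mathbb Z/p_x\mathbb Z$ and call $(t_x(L))_x$ the *type* of $L$.

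**Corollary 2.4.** *Every line bundle $L$ is exceptional, and $\dim_k\operatorname{End}(L)=\kappa$.*

*Proof.* Applying (2.1) to a bundle summand of a tilting sheaf gives $\kappa>0$. Applying it to $L$ gives $\langle L,L\rangle=\kappa$. Nonzero endomorphisms of $L$ are injective, so $\operatorname{End}(L)$ is a division algebra. Now $\operatorname{Ext}^1(L,L)$ is a vector space over $\operatorname{End}(L)$ whose $k$-dimension is smaller than that of $\operatorname{End}(L)$. Hence it is zero. ∎

**Definition 2.5.** The *degree* of $x$ is $d_x=(c_x/\kappa)(c_x/s_x)$.

Thus, for any line bundle $L$ and the simple sheaf $S$ at $x$ to which it maps, $d_x$ is the product of the dimensions of $\operatorname{Hom}(L,S)$ over $\operatorname{End}(L)$ and over $\operatorname{End}(S)$. It is a positive integer independent of $L_0$. For a weighted $\mathbb P^1_k$ we have $\kappa=1$ and $c_x=s_x=[k(x):k]$, so $d_x=[k(x):k]$.

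### 2.3 The majority index

**Proposition 2.6.** *Let $x$ be a point with $d_x\geq4$.*

1. *For every nonzero rigid bundle $E$ there is a unique index $i=\mu_x(E)$ with $m_{x,i}(E)>\frac12\operatorname{rk}E$.*
2. *If $E$ and $F$ are nonzero bundles and $E\oplus F$ is rigid, then $\mu_x(E)=\mu_x(F)$.*

*Proof.* (1) Write $r=\operatorname{rk}E$ and $m_i=m_{x,i}(E)$. Since $E$ is rigid, $\langle E,E\rangle>0$. Discarding the other points in (2.1) gives
$$r^2>\frac{d_x}2\Big(r^2-\sum_im_i^2\Big)\geq2\Big(r^2-\sum_im_i^2\Big).$$
Therefore $r\max_im_i\geq\sum_im_i^2>r^2/2$. The index is unique because $\sum_im_i=r$.

(2) Suppose that $i=\mu_x(E)\neq\mu_x(F)$. Then $m_{x,i}(E)>\frac12\operatorname{rk}E$ and $m_{x,i}(F)<\frac12\operatorname{rk}F$. So there are positive integers $a,b$ such that the rigid bundle $G=E^a\oplus F^b$ satisfies $m_{x,i}(G)=\frac12\operatorname{rk}G$. No multiplicity of $G$ at $x$ can then exceed $\frac12\operatorname{rk}G$, which contradicts (1). ∎

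We obtain a map
$$\mu=(\mu_x)_x\colon\ \pi_0\big(\Gamma(\mathbb X)\big)\longrightarrow\prod_{x\,:\,d_x\geq4}\mathbb Z/p_x\mathbb Z.\tag{2.2}$$
For a line bundle $L$ we have $\mu_x(L)=t_x(L)$. Since $m_{x,i}(\tau E)=m_{x,i+1}(E)$, we also have
$$\mu_x(\tau E)=\mu_x(E)-1.\tag{2.3}$$

## 3 From tilting sheaves to exceptional bundles

In Sections 3.1 and 3.2, $E$ is an exceptional bundle. A map $E^a\to X$ is *universal* if it induces a bijection $\operatorname{Hom}(E,E^a)\to\operatorname{Hom}(E,X)$. Universal maps $X\to E^a$ and $X\to E^a[1]$ are defined dually, the latter in $D^b(\mathcal H)$. Since $\operatorname{End}(E)$ is a division algebra, universal maps exist and are unique up to isomorphism.

### 3.1 The perpendicular category of a bundle

**Proposition 3.1.** *The category $E^\perp$ is equivalent to $\operatorname{mod}H$ for a finite-dimensional hereditary algebra $H$ with $n-1$ simple modules. Every projective object of $E^\perp$ embeds in a direct sum of copies of $E$.*

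*Proof.* Let $S$ be a simple sheaf at a point $x$. By Lemma 2.3, $E$ maps nontrivially to some simple sheaf at $x$. So there is a uniserial torsion sheaf $G$ with socle $\tau^{-1}S$ and with $\operatorname{Hom}(E,\operatorname{top}G)\neq0$. A nonzero map $E\to\operatorname{top}G$ lifts to $G$, and the lift is surjective. Hence the universal map gives an exact sequence
$$0\to P_S\to E^a\to G\to0 .$$
Applying $\operatorname{Hom}(E,-)$ shows that $P_S\in E^\perp$. For $Z\in E^\perp$, applying $\operatorname{Hom}(-,Z)$ gives
$$\operatorname{Ext}^1(P_S,Z)=0,\qquad \operatorname{Hom}(P_S,Z)\cong\operatorname{Ext}^1(G,Z)\cong D\operatorname{Hom}(Z,\tau G).$$
Thus $P_S$ is projective in $E^\perp$. Since $S$ is the socle of $\tau G$, we have $\operatorname{Hom}(P_S,Z)\neq0$ whenever $\operatorname{Hom}(Z,S)\neq0$.

Choose a finite nonempty set $\Sigma$ of points containing all points of weight at least $2$. Let $P$ be the sum of the $P_S$ over all simple sheaves $S$ at points of $\Sigma$. We claim that every nonzero $Z\in E^\perp$ maps nontrivially to one of these $S$. If $Z$ has a nonzero bundle summand, this follows from Lemma 2.3. If $Z$ is torsion, then it is supported in $\Sigma$, because $E$ maps nontrivially to every simple sheaf at a point of weight $1$. This proves the claim.

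Hence $P$ is projective and $\operatorname{Hom}(P,Z)\neq0$ for every nonzero $Z\in E^\perp$. As Hom spaces are finite-dimensional, every object of $E^\perp$ is a quotient of some $P^b$. So $E^\perp\simeq\operatorname{mod}H$ with $H=\operatorname{End}(P)$. This algebra is hereditary because $\operatorname{Ext}^1$ is right exact on $E^\perp$. Every projective is a summand of some $P^b$, and so embeds in a sum of copies of $E$.

Finally, the semiorthogonal decomposition defined by $E$ gives $K_0(\mathcal H)\cong\mathbb Z[E]\oplus K_0(E^\perp)$. So $H$ has $n-1$ simple modules. ∎

**Lemma 3.2.** *There is an object $M\in E^\perp$ such that*

1. *$\operatorname{rk}M=2\operatorname{rk}E$;*
2. *$\operatorname{Hom}(Z,M)\cong\operatorname{Hom}(Z,E)$, naturally in $Z\in E^\perp$;*
3. *every simple object of $E^\perp$ is a composition factor of $M$.*

*Proof.* By (H1), $\operatorname{Hom}(E,\tau E)=0$ and $\operatorname{Ext}^1(E,\tau E)$ has dimension one over $\operatorname{End}(E)$. Take a non-split sequence
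$$0\to\tau E\to M\to E\to0 .$$
Its connecting map $\operatorname{End}(E)\to\operatorname{Ext}^1(E,\tau E)$ is bijective, so $M\in E^\perp$. Statement (1) holds because $\tau$ preserves rank.

For $Z\in E^\perp$, (H1) gives $\operatorname{Hom}(Z,\tau E)=0=\operatorname{Ext}^1(Z,\tau E)$. This proves (2). By (2) and Proposition 3.1, every nonzero projective of $E^\perp$ has a nonzero map to $M$. This proves (3). ∎

### 3.2 Tilting sheaves with a given bundle summand

Let $\mathcal U$ be the class of sheaves $X$ that have no summand $E$ and satisfy $\operatorname{Ext}^1(E,X)=0=\operatorname{Ext}^1(X,E)$. Let $\mathcal V$ be the class of objects $C\oplus Q[1]$ of $D^b(\mathcal H)$ with $C,Q\in E^\perp$ and $Q$ projective in $E^\perp$.

**Lemma 3.3.** *There is a bijection $\pi$ from the isomorphism classes in $\mathcal U$ to those in $\mathcal V$ which respects direct sums and satisfies*
$$\operatorname{Ext}^1(X,Y)\cong\operatorname{Hom}(\pi X,\pi Y[1]).$$

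*Proof.* For $X\in\mathcal U$, complete the universal map $u$ to a triangle
$$E^a\xrightarrow{\,u\,}X\longrightarrow\pi X\xrightarrow{\,v\,}E^a[1].\tag{3.1}$$
Then $\operatorname{Hom}(E,\pi X[i])=0$ for all $i$. Since $\mathcal H$ is hereditary, $\pi X\cong\operatorname{coker}u\oplus(\ker u)[1]$, and both sheaves lie in $E^\perp$. For $Z\in E^\perp$, the space $\operatorname{Ext}^1(\ker u,Z)$ is a quotient of $\operatorname{Ext}^1(E^a,Z)=0$. So $\pi X\in\mathcal V$.

Consider the exact sequence
$$\operatorname{Hom}(X,E)\xrightarrow{u^*}\operatorname{Hom}(E^a,E)\xrightarrow{v^*}\operatorname{Hom}(\pi X,E[1])\to\operatorname{Ext}^1(X,E)\to0.\tag{3.2}$$
Here $u^*=0$ because $X$ has no summand $E$, and $\operatorname{Ext}^1(X,E)=0$. Thus $v$ is universal, and $X$ is determined by $\pi X$.

Conversely, let $Z=C\oplus Q[1]\in\mathcal V$. Complete the universal map $v\colon Z\to E^a[1]$ to a triangle of the form (3.1), with $Z$ in place of $\pi X$. The universal map from $Q$ to a sum of copies of $E$ is injective by Proposition 3.1. So $X$ is a sheaf: it is the direct sum of the cokernel of that map and an extension of $C$ by copies of $E$.

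Since $\operatorname{Hom}(E,Z[i])=0$ for all $i$, the map $u$ is universal and $\operatorname{Ext}^1(E,X)=0$. Since $v^*$ is bijective, (3.2) gives $\operatorname{Ext}^1(X,E)=0$ and $u^*=0$. Every map $E\to X$ factors through $u$, so every composite $E\to X\to E$ vanishes. Hence $X\in\mathcal U$ and $\pi X\cong Z$.

Both constructions respect direct sums. For $X,Y\in\mathcal U$, the triangle (3.1) for $Y$ and then the one for $X$ give
$$\operatorname{Ext}^1(X,Y)\cong\operatorname{Hom}(X,\pi Y[1])\cong\operatorname{Hom}(\pi X,\pi Y[1]).\qquad∎$$

We use Hubery's theorem [13] in the following form. Let $H$ be a hereditary artin algebra with $N$ simple modules. Consider pairs $(C,Q)$ of basic modules with $Q$ projective and $\operatorname{Ext}^1(C,C)=0=\operatorname{Hom}(Q,C)$. Every such pair is a summand of one with $N$ indecomposable summands in total. Any two pairs with $N$ summands are joined by a finite sequence of such pairs in which each step replaces one summand.

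**Theorem 3.4.** *Sending a tilting sheaf to any of its indecomposable bundle summands induces a bijection $\pi_0(\mathcal K(\mathbb X))\to\pi_0(\Gamma(\mathbb X))$.*

*Proof.* The indecomposable bundle summands of a tilting sheaf are pairwise adjacent in $\Gamma(\mathbb X)$. There are at least two of them, so adjacent tilting sheaves share one. Hence the map is well defined.

Let $E$ be an exceptional bundle. For $Z=C\oplus Q[1]\in\mathcal V$ we have
$$\operatorname{Hom}(Z,Z[1])=\operatorname{Ext}^1(C,C)\oplus\operatorname{Hom}(Q,C).$$
So Lemma 3.3 identifies the basic rigid sheaves containing $E$ with Hubery's pairs for the algebra $H$ of Proposition 3.1, where $N=n-1$. It follows that every basic rigid sheaf containing $E$ is a summand of a tilting sheaf. It also follows that the tilting sheaves containing $E$ form a nonempty connected subgraph $\mathcal K_E$.

If $E$ and $F$ are adjacent in $\Gamma(\mathbb X)$, then $E\oplus F$ is a summand of a tilting sheaf, so $\mathcal K_E$ meets $\mathcal K_F$. Therefore $E\mapsto\mathcal K_E$ induces the inverse map on components. ∎

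### 3.3 An illustrative example: Four conjugate points

Let $\mathbb X$ be $\mathbb P^1_{\mathbb Q}$ with weight $2$ at the closed point $x$ defined by $t^4=2$. Then $n=3$ and $d_x=4$. For a bundle $E$ of rank $r$ with multiplicities $m_0,m_1$ at $x$, formula (2.1) reads
$$\langle E,E\rangle=r^2-4m_0m_1=(m_0-m_1)^2 .$$
So $m_0-m_1$ never vanishes on a nonzero rigid bundle, and $\mu_x$ records its sign.

Take $L_0=\mathcal O$, and let $\mathcal O(1)$ be pulled back from $\mathbb P^1_{\mathbb Q}$. Both line bundles have $t_x=0$. By (H1), the sheaf $T=\mathcal O\oplus\mathcal O(1)\oplus S_{x,0}$ is rigid, hence tilting. By (2.3) and Theorem 3.4, $T$ and $\tau T$ lie in different components of $\mathcal K(\mathbb X)$.

Over $\overline{\mathbb Q}$ the point $x$ splits into four points of degree one, and the tilting graph is connected. There the type of a line bundle can be changed at one point at a time. Folding by the Galois group forces the four multiplicities to move together, and the Euler form forbids them to pass through $m_0=m_1$.

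## 4 Joining exceptional bundles to line bundles

### 4.1 Lowering the rank

Call a bundle *full* if it has a nonzero map to every simple sheaf. A full bundle has a nonzero map to every nonzero torsion sheaf.

**Proposition 4.1.** *If $n\geq3$, every component $\mathcal C$ of $\Gamma(\mathbb X)$ contains a bundle that is not full.*

*Proof.* Suppose that all members of $\mathcal C$ are full. Choose $E\in\mathcal C$ of minimal rank $r$. Since $E$ is full, all objects of $E^\perp$ are bundles.

Let $M$ be as in Lemma 3.2, and let $F\subset M$ be a simple subobject in the category $E^\perp$. Simple modules over a finite-dimensional hereditary algebra have no self-extensions, so $F$ is an exceptional bundle. By Lemma 3.2(2) there is a nonzero map $f\colon F\to E$. It is not an isomorphism, because $F\in E^\perp$. By Lemma 2.1 it is injective or surjective. Accordingly, $\operatorname{Ext}^1(F,E)$ is a quotient of $\operatorname{Ext}^1(E,E)$ or of $\operatorname{Ext}^1(F,F)$, and so it vanishes. Thus $E\oplus F$ is rigid. Hence $F\in\mathcal C$ and $\operatorname{rk}F\geq r$.

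Let $F^a$ be the $F$-isotypic part of the socle of $M$ in $E^\perp$. By Lemma 3.2(2), $a$ is the dimension of $\operatorname{Hom}(F,E)$ over $\operatorname{End}(F)$. The category $E^\perp$ has $n-1\geq2$ simple objects, and all of them occur in $M$. So $M/F^a$ is a nonzero object of $E^\perp$, and therefore has positive rank. This gives
$$ar\leq a\operatorname{rk}F<\operatorname{rk}M=2r .$$
We conclude that $a=1$ and $r\leq\operatorname{rk}F<2r$. In particular,
$$f_*\colon\operatorname{End}(F)\to\operatorname{Hom}(F,E)\quad\text{is bijective.}\tag{4.1}$$

*Case 1: $f$ is injective.* Then $\operatorname{rk}F=r$, and $T=\operatorname{coker}f$ is a nonzero torsion sheaf. By (4.1) and $\operatorname{Ext}^1(F,F)=0$, we get $\operatorname{Hom}(F,T)=0$. This contradicts the fullness of $F$.

*Case 2: $f$ is surjective.* Then $K=\ker f$ is a bundle with $0<\operatorname{rk}K<r$. By (4.1) and $\operatorname{Ext}^1(F,F)=0$, we get $\operatorname{Ext}^1(F,K)=0$. Since $K\subset F$, the space $\operatorname{Ext}^1(K,F\oplus K)$ is a quotient of $\operatorname{Ext}^1(F,F\oplus K)=0$. So $F\oplus K$ is rigid, and every indecomposable summand of $K$ belongs to $\mathcal C$. This contradicts the minimality of $r$. ∎

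**Theorem 4.2.** *Every component of $\Gamma(\mathbb X)$ contains a line bundle.*

*Proof.* We use induction on $n$. If $n=2$, the graph is connected by (H6), and it contains $L_0$.

Let $n\geq3$. By Proposition 4.1, a given component contains a bundle $E$ with $\operatorname{Hom}(E,S)=0$ for some simple sheaf $S$. By Lemma 2.3, $S$ lies at a point of weight at least $2$. By (H1), $E$ belongs to $(\tau^{-1}S)^\perp$. By (H5), this category is $\operatorname{coh}\mathbb X'$ for a curve $\mathbb X'$ with smaller $n$.

The inclusion preserves Hom, $\operatorname{Ext}^1$ and rank, so $\Gamma(\mathbb X')$ is a subgraph of $\Gamma(\mathbb X)$. By induction, $E$ is joined to a line bundle inside this subgraph. ∎

### 4.2 Moving between line bundles

**Lemma 4.3.** *Line bundles $L,L'$ of the same type lie in the same component of $\Gamma(\mathbb X)$.*

*Proof.* We again use induction on $n$, starting from (H6). If $n\geq3$, some point has weight at least $2$. As the types agree, there is a simple sheaf $S$ at that point with $\operatorname{Hom}(L,S)=0=\operatorname{Hom}(L',S)$. So $L$ and $L'$ are line bundles on the curve $\mathbb X'$ with $\operatorname{coh}\mathbb X'=(\tau^{-1}S)^\perp$.

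The functors $\operatorname{Hom}(L,-)$ and $\operatorname{Hom}(L',-)$ are exact on torsion sheaves and have equal dimensions on simple ones. Hence they have equal dimensions on all torsion sheaves of $\mathbb X$. These include the simple sheaves of $\mathbb X'$. So $L$ and $L'$ have the same type on $\mathbb X'$, and the induction hypothesis applies. ∎

**Lemma 4.4.** *Let $L$ be a line bundle and let $p_x\geq2$. There is a line bundle $L^+$ with $t_x(L^+)=t_x(L)+1$ and $t_y(L^+)=t_y(L)$ for all $y\neq x$. If $d_x\leq3$, then $L$ and $L^+$ lie in the same component of $\Gamma(\mathbb X)$.*

*Proof.* Put $S=S_{x,\,t_x(L)+1}$. Since $p_x\geq2$, the sheaf $S$ is exceptional, and
$$\operatorname{Hom}(L,S)=\operatorname{Hom}(S,L)=\operatorname{Ext}^1(L,S)=0,\qquad\dim_k\operatorname{Ext}^1(S,L)=c_x .$$
Choose a non-split sequence $0\to L\to L^+\to S\to0$. A simple subsheaf of $L^+$ would split it, so $L^+$ is a line bundle. It maps onto $S$, and $S$ is orthogonal to the tubes at all other points. So $L^+$ has the stated type.

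Let $\mathcal W$ be the category of sheaves filtered by $L$ and $S$. It is an exact abelian subcategory, closed under extensions, whose simple objects are $L$ and $S$ [21]. The direct sum of $L$ and the universal extension of $S$ by copies of $L$ is a projective generator. Thus $\mathcal W$ is the module category of a hereditary algebra with two simple modules and one arrow. The two values of this arrow are $c_x/\kappa$ and $c_x/s_x$, and their product is $d_x$.

For $d_x=1,2,3$ the algebra has type $A_2,B_2,G_2$, respectively. By [3], its Auslander–Reiten quiver is a path
$$L=X_1\to X_2\to\dots\to X_h=S,\qquad h=3,4,6,$$
and each $X_j\oplus X_{j+1}$ is rigid. For $j<h$, the object $X_j$ has $L$ as a composition factor in $\mathcal W$. It is therefore an indecomposable sheaf of positive rank, hence a bundle. So $X_1,\dots,X_{h-1}$ is a path in $\Gamma(\mathbb X)$, and it contains both $L$ and $L^+$. ∎

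## 5 The components of the tilting graph

### 5.1 Exceptional curves and hereditary categories

For a tilting sheaf $T$, put $\mu(T)=\mu(E)$, where $E$ is any indecomposable bundle summand of $T$.

**Theorem 5.1.** *For every exceptional curve $\mathbb X$, the map $T\mapsto\mu(T)$ induces a bijection*
$$\pi_0\big(\mathcal K(\mathbb X)\big)\ \xrightarrow{\ \sim\ }\ \prod_{x\,:\,d_x\geq4}\mathbb Z/p_x\mathbb Z .$$
*If $\mathcal K(\mathbb X)$ is disconnected, then no tilting sheaf $T$ lies in the same component as $\tau T$.*

*Proof.* By Theorem 3.4, it suffices to show that the map (2.2) is bijective. By Lemma 4.4, every element of $\prod_x\mathbb Z/p_x\mathbb Z$ is the type of a line bundle. So (2.2) is surjective.

Suppose that two components have the same image. By Theorem 4.2 they contain line bundles $L$ and $L'$, and $t_x(L)=t_x(L')$ whenever $d_x\geq4$. The types can therefore differ only at the finitely many points with $p_x\geq2$ and $d_x\leq3$. Applying Lemma 4.4 repeatedly at these points, we join $L$ to a line bundle of the same type as $L'$. By Lemma 4.3 the two components coincide.

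The last assertion follows from (2.3). ∎

Now let $\mathcal H$ be any category as in Section 1.1. Its cluster category is the orbit category $D^b(\mathcal H)/\tau^{-1}[1]$. The vertices of the cluster-tilting graph are the basic rigid objects with $\operatorname{rk}K_0(\mathcal H)$ indecomposable summands.

**Corollary 5.2.** *If $\mathcal H$ is derived equivalent to the module category of a hereditary algebra, its cluster-tilting graph is connected. Otherwise $\mathcal H$ is derived equivalent to $\operatorname{coh}\mathbb X$ for an exceptional curve $\mathbb X$, and its cluster-tilting graph has exactly $\prod_{d_x\geq4}p_x$ components.*

*Proof.* The graph depends only on $D^b(\mathcal H)$. The two cases are exhaustive by [10, 19], and the first is [13].

In the second case $\tau$ is an autoequivalence of $\operatorname{coh}\mathbb X$. So the indecomposable sheaves represent each indecomposable object of the cluster category exactly once. The extension space between sheaves $X$ and $Y$ in the cluster category is $\operatorname{Ext}^1(X,Y)\oplus D\operatorname{Ext}^1(Y,X)$. Hence the cluster-tilting graph is $\mathcal K(\mathbb X)$, and Theorem 5.1 applies. ∎

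### 5.2 Dependence on the ground field

**Theorem 5.3.** *If $k$ is algebraically closed, then $\mathcal K(\mathbb X)$ is connected for every exceptional curve $\mathbb X$ over $k$. Otherwise, for every $N\geq1$ there is an exceptional curve over $k$ whose tilting graph has exactly $N$ components.*

*Proof.* Over an algebraically closed field, the exceptional curves are the weighted projective lines of [6]; see [18] and also [8]. So all $d_x$ equal $1$, and Theorem 5.1 gives the result of [5].

Suppose that $k$ is not algebraically closed. It suffices to find a curve with $n=2$ that has a point $x$ with $d_x\geq4$. Indeed, Lenzing's insertion of weights [19] then produces an exceptional curve with weight $N$ at $x$ and weight $1$ elsewhere, without changing $\kappa$, $c_x$ or $s_x$. By Theorem 5.1, its tilting graph has $N$ components.

First assume that $k$ is not real closed. If $k$ is perfect, it has finite extensions of arbitrarily large degree by the Artin–Schreier theorem, and these extensions are simple. If $k$ is imperfect of characteristic $\ell$, then $t^{\ell^2}-a$ is irreducible for any $a\notin k^\ell$. In both cases $\mathbb P^1_k$ has a closed point of degree at least $4$.

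Now let $k$ be real closed. Put $K=k(\sqrt{-1})$, with conjugation $\sigma$, and take the curve attached to the tame $K$-$K$-bimodule $K\oplus K_\sigma$; see [3, 16]. Under the derived equivalence with the bimodule algebra [9, 16], the two indecomposable projective modules correspond to line bundles with endomorphism ring $K$. So $\kappa=2$.

Every simple module $U$ over the skew polynomial ring $K[Y;\sigma]$ gives a simple regular representation of the bimodule, with $U$ at both vertices and structure maps $1$ and $Y$. This is a simple sheaf at a point $x$ with
$$c_x=\dim_kU,\qquad s_x=\dim_k\operatorname{End}(U).$$
The quotient $K[Y;\sigma]/(Y^4+1)$ is a quaternion algebra over its centre $k[Y^2]/(Y^4+1)\cong K$. Since $K$ is algebraically closed, this quotient is isomorphic to $M_2(K)$. Its simple module $U$ has $c_x=4$ and $s_x=2$. Hence $d_x=(4/2)(4/2)=4$, as required. ∎
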